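\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\DD}{{\mathscr D}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bone}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\text{-}\mathrm{var}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Lip}{\operatorname{Lip}}
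\newcommand{\supp}{\operatorname{supp}}

\title{A necessary and sufficient condition for superdiffusive homogenisation of deterministic fast-slow systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fast-slow system
\[
x_{k+1}=x_k+n^{-1}A(x_k,y_k)+b_n^{-1}B(x_k,y_k),\qquad y_{k+1}=Ty_k,
\]
where $T$ is nonuniformly hyperbolic and $b_n$ is regularly varying with index $1/\alpha$, $\alpha\in(1,2)$. Chevyrev, Korepanov and Melbourne proved convergence to a decorated stochastic differential equation, in $q$-variation for $q>\alpha$, when $B$ is a product and the long excursions of $T$ have finitely many profiles and do not cluster.

We replace these hypotheses by a necessary and sufficient condition: the slow variable converges for all coefficients, product or not, exactly when the excursions are regularly varying. This condition is already forced by convergence at a single time for smooth product coefficients. It is not implied by stable laws for all Birkhoff sums. We also prove the critical variation estimate. For $b_n=n^{1/\alpha}$ and nondegenerate noise, convergence holds in $\psi$-variation if and only if $\int_0^1\psi(\lambda)\lambda^{-1-\alpha}\,d\lambda<\infty$.
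\end{abstract}

\tableofcontents

\section{Introduction}

A slow variable forced by fast chaotic motion often converges, as the timescales separate, to the solution of a stochastic differential equation (SDE). When the fast dynamics mixes slowly, the limiting noise can be an $\alpha$-stable L\'evy process whose jumps come from rare long excursions. Previous homogenisation theorems in this regime give sufficient conditions for convergence. Our aim is to find a condition that is also necessary, and to determine the variation topologies in which convergence holds.

\subsection{Background on superdiffusive homogenisation}

Let $T:\Lambda\to\Lambda$ have an ergodic invariant probability measure $\mu$. Let $\alpha\in(1,2)$ and let $b_n$ be regularly varying with index $1/\alpha$. On $\R^m\times\Lambda$, consider
\begin{equation}\label{eq:fs}
x_{k+1}=x_k+n^{-1}A(x_k,y_k)+b_n^{-1}B(x_k,y_k),\qquad y_{k+1}=Ty_k,
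\end{equation}
where $x_0=\xi$, the point $y_0$ has law $\mu$, and $\int B(x,y)\,d\mu(y)=0$. Put $X_n(t)=x_{[nt]}$ for $t\in[0,1]$.

Earlier work concerns the product case $A=A(x)$, $B=\sigma(x)v(y)$, in which $X_n$ is driven by
\[
W_n(t)=b_n^{-1}\sum_{j<[nt]}v\circ T^j .
\]
Gottwald and Melbourne~\cite{GM} obtained a Marcus SDE for exact $\sigma$. Chevyrev, Friz, Korepanov and Melbourne~\cite{CFKM} removed exactness when $W_n$ converges in the $\mathcal M_1$ topology. In general the jumps must be decorated by the excursions that produce them, as is done for partial sums in~\cite{BPS,FFT,FFMT}.

The strongest homogenisation result known to us is due to Chevyrev, Korepanov and Melbourne~\cite[Theorem~3.6]{CKM}. They prove that $X_n$ converges to the solution of a decorated SDE, in $q$-variation for every $q>\alpha$. They assume that a first return map $f=T^R:\Sigma\to\Sigma$ has a Young tower with exponential tails, and that $R$ is regularly varying. Long excursions from $\Sigma$ must follow one of finitely many profiles, up to an error $O(R^{1-\eta})$. They must also not cluster: in particular, for some $\theta_1>1$,
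\begin{equation}\label{eq:D}
\mu_\Sigma(R>b_n,\ R\circ f^j>b_n)\ll n^{-\theta_1},\qquad 1\le j\le n .
\end{equation}

\subsection{A criterion for homogenisation}

We work with a Young tower for $T$ itself, with return time $\varphi$. The partial sums of $v$ during one return trace out a polygon. We say that $v$ has \emph{regularly varying excursions} if this random curve is regularly varying at the scale $b_n$ (Definition~\ref{def:RV}). We improve the theorem of~\cite{CKM} in three ways.

\begin{itemize}
\item \emph{The hypothesis.} Suppose only that $\mu_Y(\varphi>b_n)\ll1/n$. Then homogenisation in the decorated sense holds for all $\sigma$ if and only if $v$ has regularly varying excursions (Theorem~\ref{thm:one}). Clusters and arbitrary distributions of profiles are allowed, and no rate of approximation is needed.

\item \emph{The coefficients.} Homogenisation holds for all systems~\eqref{eq:fs} if and only if every H\"older observable has regularly varying excursions. Convergence of the single random variable $X_n(1)$, for smooth product systems, already implies both statements (Theorem~\ref{thm:main}). In the framework of~\cite{CKM}, if $\Sigma$ contains an open set of positive measure, this equivalence requires no assumption on the tails of $R$. Regular variation of $\varphi$ is then a consequence of nontrivial homogenisation.

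\item \emph{The topology.} For $b_n=n^{1/\alpha}$, the path $X_n$ has $O(\lambda^{-\alpha})$ oscillations of size $\lambda$, simultaneously for all $\lambda\le1$, with a tight constant. This gives an exact integral test for convergence in $\psi$-variation (Theorem~\ref{thm:osc}). For instance, a gauge equal to $\lambda^\alpha|\log\lambda|^{-c}$ near $0$ is allowed if and only if $c>1$.
\end{itemize}
We also characterise the dynamics for which all limits are Marcus (Corollary~\ref{cor:Marcus}). The claims in the next two examples are verified in Section~\ref{sec:ex}.

\begin{example}\label{ex:cluster}
Let $T$ be the shift on $\{*,0,1,2\}^{\mathbb N}$ and let $p_k\in[0,1]$. Let $\mu$ be the stationary law of a concatenation of independent words
\[
*\,,\qquad *\,1^k\,0\,2^k,\qquad *\,2^k\,0\,1^k\qquad(k\ge1),
\]
chosen with probabilities $\frac12$, $cp_kk^{-1-\alpha}$ and $c(1-p_k)k^{-1-\alpha}$. All the hypotheses of~\cite{CKM} hold, with linear profiles, except for~\eqref{eq:D}. Every H\"older mean zero observable satisfies a (possibly degenerate) stable law with $b_n=n^{1/\alpha}$. However, homogenisation holds for all coefficients if and only if
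\begin{equation}\label{eq:pk}
\lim_{t\to\infty}t^\alpha\sum_{k>t}p_kk^{-1-\alpha}\quad\text{exists.}
\end{equation}
For $p_k\equiv1$ the limit exists and is in general not Marcus. For $p_k=\frac12(1+\sin\log\log(k+2))$ there is a smooth product system for which even $X_n(1)$ has no limit law. Thus~\eqref{eq:D} cannot simply be deleted from the theorem of~\cite{CKM}.
\end{example}

\begin{example}\label{ex:cusp}
For the billiards with flat cusps of Jung and Zhang~\cite{JZ}, the main application in~\cite{CKM}, we obtain homogenisation without the product structure, together with the integral test.
\end{example}

\subsection{Method and related work}

We record each excursion as a measure on time and phase space, in the spirit of the measure-valued limits of Artstein and Vigodner~\cite{AV}. Excursions of a given length form a compact space, so their distributions have limit points. Along each convergent subsequence, $X_n$ converges to the solution of an SDE driven by a Poisson process of excursions. We prove this by applying a martingale approximation of Gordin's type~\cite{Go} to the slow variable itself. The critical estimate combines this approximation with the stopping time method for counting oscillations of martingales, see~\cite{PX}. The $\psi$-variation of stable processes themselves was studied by Fristedt and Taylor~\cite{FT}.

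For the converse, the difficulty is that the endpoint of a solution cannot detect backtracking of the driving curve~\cite{HL}. We show that ergodicity of $\mu$ rules out backtracking when all observables are taken together. The limiting curves are then simple arcs, and they can be recovered from line integrals.

Necessary and sufficient conditions for limit laws of Birkhoff sums were found by Gou\"ezel~\cite{Gou} and Tyran-Kami\'nska~\cite{TK}. Non-product coefficients were treated in the diffusive regime by Kelly and Melbourne~\cite{KM}. Zhang~\cite{Zh} recently obtained jump limits, with a similar mechanism, for diffusions in a regenerative environment.

\vspace{1ex}
Section~\ref{sec:paths} introduces the path spaces and the limiting equation, and Section~\ref{sec:setup} contains the precise statements. Sections~\ref{sec:pre} to~\ref{sec:osc} establish convergence along subsequences and the critical estimate. The equivalences are proved in Section~\ref{sec:iff}. In Section~\ref{sec:ex} we recover the theorem of~\cite{CKM} and return to the examples.

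\paragraph{Notation}
Both $a\ll b$ and $a=O(b)$ mean that $|a|\le Cb$ for a constant $C$. Convergence in probability is written $\to_p$, and $Z_n=O_p(a_n)$ means that $Z_n/a_n$ is tight. We put $a\wedge b=\min\{a,b\}$ and regard $\R^d$ as a subspace of the sequence space $\ell^2$.

\section{Decorated paths and excursions}\label{sec:paths}

\subsection{Decorated paths and $\psi$-variation}

A decorated path is represented by a pair $(g,\pi)$, where $g:[0,1]\to\R^m$ is c\`adl\`ag and the clock $\pi:[0,1]\to[0,1]$ is continuous, non-decreasing and onto. Set
\begin{equation}\label{eq:alpha}
\alpha_\infty\big((g_1,\pi_1),(g_2,\pi_2)\big)=\inf_\rho\max\{|g_1\circ\rho-g_2|_\infty,\ |\pi_1\circ\rho-\pi_2|_\infty\},
\end{equation}
where $\rho$ ranges over increasing homeomorphisms. Identifying pairs at distance zero gives the Polish space $\DD$ of~\cite{CKM}; see~\cite[Section~8.2]{CKM}. The restriction of $g$ to $\pi^{-1}(t)$ is the \emph{decoration} at time $t$. An ordinary c\`adl\`ag path $g$ is identified with $(g,\mathrm{Id})$.

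Let $\psi:[0,\infty)\to[0,\infty)$ be convex and strictly increasing with $\psi(0)=0$. Define
\[
\|g\|_\psi=|g(0)|+\inf\Big\{c>0:\sup_{t_0<\dots<t_k}\sum_j\psi\big(|g(t_j)-g(t_{j-1})|/c\big)\le1\Big\}.
\]
Replacing the first uniform norm in~\eqref{eq:alpha} by $\|\cdot\|_\psi$ defines $\alpha_\psi$. For $\psi(\lambda)=\lambda^q$ this is the metric $\alpha_{q\var}$ of~\cite{CKM}.

Let $O_\lambda(g)$ be the largest $k$ for which there are times $s_1<t_1\le s_2<\dots\le s_k<t_k$ with $|g(t_j)-g(s_j)|>\lambda$ for all $j$. This quantity is well-defined and lower semicontinuous on $\DD$. We use the same notation for finite sequences.

\begin{lemma}\label{lem:interp}
Suppose that $\int_0^1\psi(\lambda)\lambda^{-1-p}\,d\lambda<\infty$ for some $p\ge1$. If $X_n\to X$ weakly in $\alpha_\infty$ and $K_n=\sup_{0<\lambda\le1}\lambda^pO_\lambda(X_n)$ is tight, then $X_n\to X$ weakly in $\alpha_\psi$.
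\end{lemma}

\begin{proof}
Suppose that $O_\lambda(g_i)\le K\lambda^{-p}$ for $\lambda\le1$, $i=1,2$, and that $g=g_1-g_2$ satisfies $|g|_\infty\le\delta\le1$. Then $O_\lambda(g)\le2K(\lambda/2)^{-p}$. Grouping increments by size, we find for each $c>0$ and each partition that
\[
\sum_j\psi\big(|g(t_j)-g(t_{j-1})|/c\big)\ll K\sum_{\lambda\le2\delta,\ \lambda\text{ dyadic}}\psi(2\lambda/c)\lambda^{-p}.
\]
The right-hand side tends to $0$ with $\delta$. So on the $\alpha_\infty$-closed set $\{\sup_{\lambda\le1}\lambda^pO_\lambda\le K\}$, the distance $\alpha_\psi$ is independent of representatives, and $\alpha_\infty$-convergence implies $\alpha_\psi$-convergence. Now apply Skorokhod's representation theorem to weakly convergent subsequences of $(X_n,K_n)$.
\end{proof}

\subsection{Excursions and curves}

Let $\Lambda$ be a compact metric space with a Borel probability measure $\mu$. An \emph{excursion} of length $|e|>0$ is a measure $e$ on $[0,\infty)\times\Lambda$ whose first marginal is Lebesgue measure on $[0,|e|]$. Let $\cE$ be the space of excursions with the weak topology. For $r>0$, let $r\cdot e$ be $r$ times the image of $e$ under $(s,y)\mapsto(rs,y)$. The \emph{shape} $|e|^{-1}\cdot e$ lies in the compact metrisable space $\cE_1=\{|e|=1\}$. Length and shape identify $\cE$ with $(0,\infty)\times\cE_1$.

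Let $\cK$ be the space of continuous curves in $\ell^2$ starting at $0$, with the Fr\'echet metric $\inf_\rho|\gamma\circ\rho-\gamma'|_\infty$. The constant curve is denoted $0$. Two Lipschitz curves are equal in $\cK$ exactly when they have the same arclength parametrisation. In that case they agree after continuous non-decreasing changes of parameter.

An \emph{observable} is a continuous function $v:\Lambda\to\ell^2$ with $\int v\,d\mu=0$. It defines a continuous map
\[
\gamma_v:\cE\to\cK,\qquad\gamma_v(e)(s)=\int_{[0,s]\times\Lambda}v(y)\,e(dr,dy),\quad0\le s\le|e|,
\]
with $|\gamma_v(e)|_\infty\le|v|_\infty|e|$ and $\gamma_v(r\cdot e)=r\gamma_v(e)$.

Fix real Lipschitz observables $v_1,v_2,\dots$ with $|v_i|_\infty\le2^{-i}$ whose span is uniformly dense in the real observables. Put $\bv=(v_1,v_2,\dots)$ and $\bv_d=(v_1,\dots,v_d)$. By density,
\begin{equation}\label{eq:dense}
\gamma_\bv(e)(s)=\gamma_\bv(e')(s')\quad\Longrightarrow\quad\gamma_v(e)(s)=\gamma_v(e')(s')\ \text{ for every observable }v.
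\end{equation}

An \emph{excursion measure} is a Borel measure $\Pi$ on $\cE$ with $\Pi(|e|>r)\ll r^{-\alpha}$ for $r>0$. We write $\Pi^v$ for the restriction of $(\gamma_v)_*\Pi$ to $\cK\setminus\{0\}$.

\subsection{Differential equations driven by excursions}

We call $A,B:\R^m\times\Lambda\to\R^m$ \emph{admissible} if they are bounded, uniformly Lipschitz in $x$ and uniformly H\"older in $y$, and if
\[
\int B(x,y)\,d\mu(y)=0\ \text{ for all }x,\qquad\sup_y\|B(\cdot,y)\|_{C^\kappa}<\infty\ \text{ for some }\kappa\in(\alpha,2).
\]
The coefficients in~\cite{CKM} are admissible. Put $\bar A(x)=\int A(x,y)\,d\mu(y)$.

Let $\Phi_s(x,e)$ be the unique solution of
\[
\Phi_s=x+\int_{[0,s]\times\Lambda}B(\Phi_r,y)\,e(dr,dy).
\]
Define the jump $J(x,e)=\Phi_{|e|}(x,e)-x$ and its linear part $\beta(x,e)=\int B(x,y)\,e(dr,dy)$.

\begin{lemma}\label{lem:flow}
$\Phi_s(x,e)$ is continuous in $(x,e)$, uniformly in $s$. Moreover $|J|+|\beta|+\Lip_x\beta\ll|e|$ and $|J-\beta|\ll|e|^2$. For $|e|\le1$, we have $\Lip_x(J-\beta)\ll|e|^\kappa$.
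\end{lemma}

\begin{proof}
Let $(x_k,e_k)\to(x,e)$. The corresponding solutions are uniformly Lipschitz in $s$. Every uniform limit solves the equation for $(x,e)$, because $e(\{s\}\times\Lambda)=0$. Continuity follows from uniqueness.

Only the last bound needs proof. Put $p=\Phi_s(x,e)-x$ and $p'=\Phi_s(x',e)-x'$. Gronwall's inequality gives $|p-p'|\ll|e||x-x'|$, so
\[
|B(x+p,y)-B(x,y)-B(x'+p',y)+B(x',y)|\ll|p-p'|+|p'|^{\kappa-1}|x-x'|\ll|e|^{\kappa-1}|x-x'|.
\]
Now integrate against $e$.
\end{proof}

Let $\Pi$ be an excursion measure, $N$ a Poisson random measure with intensity $dt\otimes\Pi$, and $\widetilde N=N-dt\otimes\Pi$. The limiting equation is
\begin{equation}\label{eq:SDE}
\begin{split}
Z(t)=\xi+\int_0^t\bar A(Z(s))\,ds&+\int_0^t\!\int_\cE\beta(Z(s^-),e)\,\widetilde N(ds,de)\\
&+\int_0^t\!\int_\cE(J-\beta)(Z(s^-),e)\,N(ds,de).
\end{split}
\end{equation}
Equivalently, $Z$ has jumps $J$, compensated when $|e|\le1$, and drift
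\[
\bar A+\int_{|e|\le1}(J-\beta)\,d\Pi-\int_{|e|>1}\beta\,d\Pi .
\]
By Lemma~\ref{lem:flow}, this drift is bounded and Lipschitz, and so is the map $x\mapsto J(x,\cdot)\bone_{|e|\le1}\in L^2(\Pi)$. Under these conditions there is a strong solution, which is pathwise unique in any filtration for which $N$ is Poisson~\cite[Theorem~IV.9.1]{IW}.

We define $X^\Pi\in\DD$ to be $Z|_{[0,1]}$ with the decoration $s\mapsto\Phi_s(Z(t^-),e)$ inserted at each atom $(t,e)$ of $N$.

\begin{lemma}\label{lem:law}
The law of $X^\Pi$ depends on $\Pi$ only through $\Pi^\bv$. If $B=\sigma(x)v(y)$, with $\sigma$ bounded and Lipschitz, it depends on $\Pi$ only through $\Pi^v$.
\end{lemma}

\begin{proof}
Let $B=\sigma v$, so that $d\Phi=\sigma(\Phi)\,d\gamma_v(e)$. This equation commutes with changes of parameter. Hence $\beta(x,e)$ and the curve $\Phi_\cdot(x,e)-x\in\cK$ depend on $e$ only through $\gamma_v(e)$, and they vanish if $\gamma_v(e)=0$.

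Suppose that $\Pi^v=(\Pi')^v$. Disintegrating over $\gamma_v$, we obtain a measure on pairs $(e,e')$ with $\gamma_v(e)=\gamma_v(e')$, whose marginals are the restrictions of $\Pi$ and $\Pi'$ to $\{\gamma_v\ne0\}$. Drive both equations by one Poisson process of such pairs. The equations then coincide, and so do their solutions and decorations.

A general $B$ is a uniform limit of functions $\sum_iB(x,y^i)(\chi_i(y)-\int\chi_i\,d\mu)$, where the $\chi_i$ form a fine partition of unity and $y^i\in\supp\chi_i$. It is therefore a uniform limit of products $\sigma(x)\bv_d(y)$ with $\sigma$ bounded and Lipschitz. The flows converge by Gronwall's inequality. So $\beta$ and $\Phi$ depend on $e$ only through $\gamma_\bv(e)$, and the same coupling applies.
\end{proof}

\section{Dynamical setup and main results}\label{sec:setup}

\subsection{Assumptions}

Let $T:\Lambda\to\Lambda$ be a Borel map for which $\mu$ is invariant and ergodic. We suppose throughout that $T$ is modelled by a Young tower~\cite{Y98,Y99}, in the following sense.

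There is a Borel set $Y\subset\Lambda$ with a countable partition, and a return time $\varphi:Y\to\Z^+$ which is constant on partition elements. The map $F=T^\varphi:Y\to Y$ preserves a probability measure $\mu_Y$, and
\begin{equation}\label{eq:mu}
\bar\varphi=\int\varphi\,d\mu_Y<\infty,\qquad\mu=\bar\varphi^{-1}\sum_{j\ge0}T^j_*\big(\mu_Y|_{\{\varphi>j\}}\big).
\end{equation}
The \emph{symbol} $\omega_k(y)$ is the partition element containing $F^ky$. Let $s(y,y')$ be the first index at which the symbols of $y$ and $y'$ differ. There are $C\ge1$ and $\theta\in(0,1)$ such that:
\begin{enumerate}[label=(Y\arabic*)]
\item If $D$ is determined by $\omega_0,\dots,\omega_{k-1}$ and $D'$ by $\omega_{k+j},\omega_{k+j+1},\dots$, where $j\ge0$, then
\[
|\mu_Y(D\cap D')-\mu_Y(D)\mu_Y(D')|\le C\theta^j\mu_Y(D)\mu_Y(D')
\]
and $\mu_Y(D\cap D')\ge C^{-1}\mu_Y(D)\mu_Y(D')$.
\item $d(T^jF^ky,T^jF^ky')\le C(\theta^k+\theta^{s(y,y')-k})$ for $0\le k<s(y,y')$ and $0\le j<\varphi(F^ky)$.
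\end{enumerate}
Condition (Y1) holds whenever $F$ has a full-branch Gibbs-Markov quotient~\cite{AD}. Condition (Y2) is the usual contraction along stable leaves and backward contraction along unstable leaves, imposed at all levels of the tower.

Let $h(t)=\ell(t)t^{-\alpha}$, where $\ell:[0,\infty)\to(0,\infty)$ is continuous and slowly varying, and let $b_n\ge1$ satisfy $nh(b_n)\to1$. Each of our results uses one of the following conditions.
\begin{itemize}
\item[(T)] $\mu_Y(\varphi>t)\ll h(t)$.
\item[(U)] There is an open set $U\subset\Lambda$ with $\mu(U)>0$ such that $\tau_U=\sum_{j<\varphi}\bone_U\circ T^j$ lies in $L^2(\mu_Y)$.
\end{itemize}
The hypotheses of~\cite{CKM} imply (T), see Proposition~\ref{prop:first}. Condition (U) places no restriction on the length of the excursions. If $F=f^\tau$, where $f$ is the first return map to $\Sigma$ and $\tau\in L^2$, it holds as soon as $\Sigma$ contains an open set of positive measure, since then $\tau_U\le\tau$.

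\subsection{The distribution of excursions}

For $y\in Y$, define
\[
\be(y)=\sum_{j<\varphi(y)}\Leb|_{[j,j+1]}\otimes\delta_{T^jy}\in\cE,\qquad\Pi_n=\frac n{\bar\varphi}\,(b_n^{-1}\cdot\be)_*\mu_Y .
\]
The curve $\gamma_v(\be(y))$ is the polygon with vertices $\sum_{j<k}v(T^jy)$, $0\le k\le\varphi(y)$.

\begin{defn}\label{def:RV}
An observable $v$ has \emph{regularly varying excursions} if
$n\int_YG\big(b_n^{-1}\gamma_v(\be)\big)\,d\mu_Y$
has a finite limit for every bounded continuous $G:\cK\to\R$ that vanishes near $0$. We allow all the limits to be zero.
\end{defn}

We write $\Pi_n\to\Pi$ if $\int G\,d\Pi_n\to\int G\,d\Pi$ for all bounded continuous $G:\cE\to\R$ that vanish for small $|e|$. Assume (T). Then $\limsup_n\Pi_n(|e|>r)\ll r^{-\alpha}$. Since $\cE_1$ is compact, every subsequence of $\Pi_n$ has a further subsequence converging to an excursion measure. We call these measures \emph{limit points}. Thus $v$ has regularly varying excursions if and only if $\Pi^v$ is the same for all limit points $\Pi$.

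Let $t>0$. If $\Pi_n\to\Pi$ along a subsequence, then along the same subsequence
\begin{equation}\label{eq:scale}
\Pi_{[tn]}\to\Pi_{(t)},\qquad\text{where}\quad\int G\,d\Pi_{(t)}=t\int G(t^{-1/\alpha}\cdot e)\,d\Pi(e).
\end{equation}
So if $v$ has regularly varying excursions, then $\Pi^v(rD)=r^{-\alpha}\Pi^v(D)$ for all $r>0$ and Borel sets $D$.

\subsection{Main results}

A \emph{H\"older observable} always takes values in some $\R^d$. A \emph{smooth product system} is a system~\eqref{eq:fs}, in any dimension, with $\xi=0$, $A=0$ and $B=\sigma(x)v(y)$. Here $v:\Lambda\to\R^d$ is a Lipschitz observable, and $\sigma$ and all its derivatives are bounded.

\begin{thm}\label{thm:main}
Assume either that \textup{(U)} holds, or that \textup{(T)} holds and $T$ is continuous at $\mu$-almost every point. Then the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every H\"older observable has regularly varying excursions.
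\item $X_n(1)$ converges in distribution for every smooth product system.
\item For all $m$, $\xi$ and admissible $A,B$, the processes $X_n$ converge weakly in $\alpha_{q\var}$ for every $q>\alpha$.
\end{enumerate}
Under \textup{(U)}, they are also equivalent to:
\begin{enumerate}[label=\textup{(\alph*)},start=4]
\item The measures $\Theta_t=h(t)^{-1}\mu_Y(\varphi>t,\ \varphi^{-1}\cdot\be\in\,\cdot\,)$ converge weakly to a finite measure on $\cE_1$ as $t\to\infty$.
\end{enumerate}
When these conditions hold, so does \textup{(T)}, and the limit in \textup{(c)} is $X^\Pi$ for any limit point $\Pi$. The equivalence of \textup{(a)} and \textup{(c)} holds under \textup{(T)} alone.
\end{thm}

The version for a single observable contains~\cite[Theorem~3.6]{CKM}.

\begin{thm}\label{thm:one}
Assume \textup{(T)} and let $v:\Lambda\to\R^d$ be a H\"older observable. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
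\item $v$ has regularly varying excursions.
\item $W_n$ converges weakly in $\alpha_\infty$.
\item For all $m$, $\xi$ and admissible $A,B$ with $B=\sigma(x)v(y)$, $\sigma\in C^\kappa$, the processes $X_n$ converge weakly in $\alpha_{q\var}$ for every $q>\alpha$.
\end{enumerate}
The limit in \textup{(c)} is $X^\Pi$ for any limit point $\Pi$.
\end{thm}

\begin{thm}\label{thm:osc}
Assume \textup{(T)} and let $A,B$ be admissible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The sequence $\displaystyle\sup_{0<\lambda\le1}\frac{O_\lambda(X_n)}{nh(\lambda b_n)}$ is tight.
\item Suppose that $\ell$ is non-decreasing, for example that $\ell\equiv1$ and $b_n=n^{1/\alpha}$. Let $X_n\to X^\Pi$ as in Theorem~\ref{thm:main} or~\ref{thm:one}. If
\begin{equation}\label{eq:test}
\int_0^1\psi(\lambda)\lambda^{-1-\alpha}\,d\lambda<\infty,
\end{equation}
then $X_n\to X^\Pi$ weakly in $\alpha_\psi$. If~\eqref{eq:test} fails and $\Pi^{B(\xi,\cdot)}\ne0$, then $\|X^\Pi\|_\psi=\infty$ almost surely.
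\end{enumerate}
\end{thm}

\begin{cor}\label{cor:Marcus}
Suppose that the hypotheses and the equivalent conditions of Theorem~\ref{thm:main} hold. For a H\"older observable $v$, let $L_\alpha$ be the undecorated limit of $W_n$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every smooth product system, the undecorated limit of $X_n$ has the law of the solution of the Marcus equation $dZ=\sigma(Z)\diamond dL_\alpha$.
\item For every H\"older observable $v$, the measure $\Pi^v$ is carried by the segments $s\mapsto sz$.
\end{enumerate}
\end{cor}

The convergence statements above are deduced from the following result.

\begin{thm}\label{thm:sub}
Assume \textup{(T)} and let $A,B$ be admissible. If $\Pi_n\to\Pi$ along a subsequence, then along that subsequence $X_n\to X^\Pi$ weakly in $\alpha_{q\var}$ for every $q>\alpha$.
\end{thm}

\begin{rmk}
We do not know whether (a)--(c) in Theorem~\ref{thm:main} remain equivalent for towers satisfying neither (T) nor (U).
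\end{rmk}

\section{Preliminaries about the return dynamics}\label{sec:pre}

Let $(u_k)_{k\in\Z}$ be the natural extension of $(F,\mu_Y)$, with law $\PP$. Thus $u_{k+1}=Fu_k$ and each $u_k$ has law $\mu_Y$. Write $\omega_k$ for the symbol of $u_k$, and let $\cF_k$ be generated by the $\omega_j$ with $j<k$. Put
\[
\varphi_k=\varphi(u_k),\qquad S_k=\sum_{0\le j<k}\varphi_j,\qquad w_k=\varphi_k/b_n,\qquad e_k=b_n^{-1}\cdot\be(u_k),\qquad L=[(\log n)^2].
\]
We increase $\theta<1$ whenever convenient. If $G$ is an integrable function of the symbols with index at least $k+j$, where $j\ge0$, then (Y1) gives
\begin{equation}\label{eq:mix}
|\E[G\mid\cF_k]-\E G|\ll\theta^j\E|G|.
\end{equation}
If $u,u'$ have the same symbols at the indices $k-i,\dots,k+i'$, where $0\le i,i'\le\infty$, then (Y2) gives
\begin{equation}\label{eq:near}
d(T^ju_k,T^ju_k')\ll\theta^i+\theta^{i'},\qquad0\le j<\varphi_k .
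\end{equation}
We use~\eqref{eq:near} together with the following fact. The distance from a function to its conditional expectation given some symbols is at most its oscillation over sequences sharing those symbols.

From here to the end of Section~\ref{sec:osc}, we assume (T) and fix $\xi$ and admissible $A,B$. Karamata's theorem and Potter's bounds~\cite[Sections~1.5--1.6]{BGT} give
\begin{gather}
\E(\varphi_0\wedge t)^2\ll t^2h(t),\qquad\E\,\varphi_0\bone_{\varphi_0>t}\ll th(t)\qquad(t\ge1),\label{eq:Kar}\\
\lambda^{-1}\ll nh(\lambda b_n)\ll\lambda^{-p}\qquad(0<\lambda\le1),\label{eq:Pot}
\end{gather}
for each fixed $p>\alpha$. Also, $\max_{k<2n}w_k$ is tight.

By~\eqref{eq:mu}, $\mu$ is a countable convex combination of the laws of $T^{j_0}u_0$ under measures $\PP'$ obtained by conditioning $\PP$ on a value of $\omega_0$. It suffices to prove Theorems~\ref{thm:osc}(i) and~\ref{thm:sub} for each such law. So fix $j_0$ and $\PP'$, and shift time by $j_0$. That is, let $y_j=T^ju_0$, let $x_j=\xi$ for $j\le j_0$, use~\eqref{eq:fs} afterwards, and put $X_n(t)=x_{j_0+[nt]}$. Since $\PP'\le C\PP$, estimates in probability may be proved under $\PP$.

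Let $z_k=x_{S_k}$ be the slow variable at the $k$th return. Note that
\begin{equation}\label{eq:step}
|x_{j+1}-x_j|\ll b_n^{-1}.
\end{equation}
The variable $z_k$ depends on the whole future of the symbols. We first show that this dependence is weak.

\begin{lemma}\label{lem:adapt}
Let $z_k^*=\E[z_k\mid\cF_{k+L}]$. Then $\PP(\max_{k\le2n}|z_k-z_k^*|\le n^{-2})\to1$.
\end{lemma}

\begin{proof}
Suppose that $u,u'$ have the same symbols at all indices below $k+L$. One step of~\eqref{eq:fs} has Lipschitz constant $1+O(b_n^{-1})$ in $x$ and H\"older constant $O(b_n^{-1})$ in $y$. By~\eqref{eq:near} and the inequality $w_i\le \exp w_i$, there is $C_1>0$ such that
\[
|z_k(u)-z_k(u')|\ll\sum_{0\le i<k}\theta^{k+L-i}\exp\{C_1(w_i+\dots+w_{k-1})\}.
\]
Choose $c>0$ with $\theta\exp(C_1c)<1$, and let
\[
\Omega_k=\Big\{\sum_{0\le i<k}w_i\bone_{w_i>c}\le\log n\Big\}\in\cF_k .
\]
On $\Omega_k$ we have $w_i+\dots+w_{k-1}\le c(k-i)+\log n$, so the bound above is $O(n^{C_1}\theta^L)$. Hence $|z_k-z_k^*|\le n^{-2}$ on $\Omega_k$ for large $n$. The events $\Omega_k$ decrease, and $\PP(\Omega_{2n}^c)\ll1/\log n$ by~\eqref{eq:Kar} and Markov's inequality.
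\end{proof}

Put $\hat z_k=z^*_{k-2L}$ for $k\ge2L$ and $\hat z_k=\xi$ otherwise. Then $\hat z_k$ is $\cF_{k-L}$-measurable.

\begin{lemma}\label{lem:delay}
$\delta_n=j_0b_n^{-1}+\sum_{k<2n}w_k|z_k-\hat z_k|\to_p0$.
\end{lemma}

\begin{proof}
On the event in Lemma~\ref{lem:adapt}, $|z_k-\hat z_k|\ll n^{-2}+\sum_{j=k-2L}^{k-1}w_j$ by~\eqref{eq:step}. By~\eqref{eq:mix}, $\E w_jw_k\ll b_n^{-2}$ for $j<k$. Since $\alpha<2$, we have $nLb_n^{-2}\to0$, and the result follows.
\end{proof}

Define the induced coefficient
\[
V(x,y)=\sum_{j<\varphi(y)}(B+b_nn^{-1}A)(x,T^jy),
\]
and for $t\ge1$ let
\[
m_t(x)=\E\,V(x,u_0)\bone_{\varphi_0\le t},\qquad Q_t=\sum_{0\le k<2n}(\varphi_k\wedge t)^2 .
\]
By~\eqref{eq:mu} and~\eqref{eq:Kar},
\begin{equation}\label{eq:mt}
m_t(x)=\bar\varphi b_nn^{-1}\bar A(x)-\E\,V(x,u_0)\bone_{\varphi_0>t},\qquad\E Q_t\ll nt^2h(t).
\end{equation}

\begin{prop}\label{prop:dec}
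For each $t\ge1$ there is a decomposition, valid for $0\le k\le2n$,
\begin{equation}\label{eq:dec}
z_k=\xi+b_n^{-1}(M_k+\chi_k)+\sum_{j<k}\Big\{b_n^{-1}m_t(\hat z_j)+r_j+(z_{j+1}-z_j)\bone_{\varphi_j>t}\Big\}.
\end{equation}
Here $M$ is an $(\cF_k)$-martingale and, uniformly in $n$ and $t$,
\[
|\chi_k|\ll t,\qquad\sum_{k\le2n}|\chi_k|^2+\sum_{k<2n}|M_{k+1}-M_k|^2\ll Q_t,\qquad\sum_{j<2n}|r_j|\ll b_n^{-2}Q_t+\delta_n .
\]
\end{prop}

\begin{proof}
Let $r_j=\{z_{j+1}-z_j-b_n^{-1}V(\hat z_j,u_j)\}\bone_{\varphi_j\le t}$. During the $j$th return, the slow variable stays within $O(w_j)+|z_j-\hat z_j|$ of $\hat z_j$. Apart from the first $j_0$ steps, this gives $|r_j|\ll w_j^2\bone_{\varphi_j\le t}+w_j|z_j-\hat z_j|$. The last estimate follows.

Put $g(x,y)=V(x,y)\bone_{\varphi(y)\le t}-m_t(x)$ and $\zeta_j=g(\hat z_j,u_j)$, so that $|\zeta_j|\ll\varphi_j\wedge t$. By~\eqref{eq:near},
\begin{equation}\label{eq:past}
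|\zeta_j-\E[\zeta_j\mid\cF_k]|\ll\theta^{k-j}(\varphi_j\wedge t),\qquad j<k .
\end{equation}
Next fix $x$ and $i\ge0$. Let $G$ be the conditional expectation of $g(x,u_j)$ given the symbols with index at least $j-[i/2]$. Then $\E G=0$, $\E|G|\ll1$ and $|g(x,u_j)-G|\ll\varphi_j\theta^{i/2}$. Applying~\eqref{eq:mix} to $G$ and to $\varphi_j$, and increasing $\theta$, we get $|\E[g(x,u_j)\mid\cF_{j-i}]|\ll\theta^i$ uniformly in $x$. For $i\le L$ we may substitute $x=\hat z_j$. For $i>L$ we condition first on $\cF_{j-L}$. Hence
\begin{equation}\label{eq:future}
|\E[\zeta_j\mid\cF_k]|\ll\theta^{(j-k)\wedge L},\qquad j\ge k .
\end{equation}
Now set
\[
M_k=\E\Big[\sum_{0\le j<2n}\zeta_j\Bigm|\cF_k\Big],\qquad\chi_k=\sum_{0\le j<k}\zeta_j-M_k .
\]
Then~\eqref{eq:dec} holds. Since $n\theta^L\ll1$, the bounds~\eqref{eq:past} and~\eqref{eq:future} give
\[
|\chi_k|\ll1+\sum_{0\le j<k}\theta^{k-j}(\varphi_j\wedge t).
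\]
Both estimates for $\chi$ follow, using $Q_t\ge2n$. Finally, $M_{k+1}-M_k=\zeta_k-\chi_{k+1}+\chi_k$.
\end{proof}

\section{Convergence along subsequences}\label{sec:conv}

In this section we prove Theorem~\ref{thm:sub} with $\alpha_\infty$ in place of $\alpha_{q\var}$. All limits are taken along a subsequence on which $\Pi_n\to\Pi$. Let $t_k=k\bar\varphi/n$. On the time interval $[0,2]$, define
\[
Z_n(t)=z_{[nt/\bar\varphi]},\qquad N_n=\sum_{k\ge0,\ t_{k+1}\le2}\delta_{(t_{k+1},\,e_k)} .
\]

\subsection{Point process convergence}

\begin{lemma}\label{lem:Poisson}
Let $0\le s<2$ and $k_n=[ns/\bar\varphi]+L$. If $G\ge0$ is continuous with compact support in $(s,2]\times\cE$, then
\[
\E[\exp(-N_n(G))\mid\cF_{k_n}]\to\exp\Big\{-\iint(1-\exp(-G))\,dt\,d\Pi\Big\}\quad\text{in }L^1 .
\]
\end{lemma}

\begin{proof}
Choose $\eps>0$ such that $G$ vanishes for $|e|\le\eps$. By choosing a point in each cylinder, approximate $e_k$ by an excursion $e_k'$ of the same length that depends only on $\omega_{k-L},\dots,\omega_{k+L}$. Put $G_k=G(t_{k+1},e_k')$. By~\eqref{eq:near} and uniform continuity,
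\begin{equation}\label{eq:local}
\E\sum_k|G(t_{k+1},e_k)-G_k|\le o(1)\,n\PP(w_0>\eps)\to0 .
\end{equation}
For large $n$, $\sum G_k$ depends only on symbols with index above $k_n+L$. By~\eqref{eq:mix}, it suffices to find the limit of $\E\exp(-\sum G_k)$.

Split the indices into blocks of length at most $\sqrt n$, separated by $O(\sqrt n)$ gaps of length $3L$. The gaps contribute with probability $O(L/\sqrt n)$. By~\eqref{eq:mix}, the expectation over the blocks factorises up to a factor $(1+O(\theta^L))^{O(\sqrt n)}\to1$. Also $\PP(w_j>\eps,\,w_k>\eps)\ll n^{-2}$ for $j\ne k$. So for each block $I$,
\[
\E\exp\Big(-\sum_{k\in I}G_k\Big)=1-\sum_{k\in I}\E(1-\exp(-G_k))+O(n^{-1}),
\]
and the sum on the right is $O(n^{-1/2})$. By~\eqref{eq:local} and $\Pi_n\to\Pi$, the total of these sums converges to $\iint(1-\exp(-G))\,dt\,d\Pi$. Multiplying over the blocks completes the proof.
\end{proof}

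The expected number of atoms of $N_n$ in $[s,s+\delta]\times\{|e|>r\}$ has upper limit $O(\delta r^{-\alpha})$. Together with the case $s=0$ of the lemma, this shows that under $\PP'$ the measures $N_n$ converge in law to a Poisson measure $N$ with intensity $dt\otimes\Pi$. Here point measures on $[0,2]\times\cE$ are tested against bounded continuous functions that vanish for small $|e|$.

\subsection{Removing the short excursions}

Let $\eps\in(0,1)$ satisfy $\Pi(|e|=\eps)=0$. Put $A_\eps=\bar A-\int_{|e|>\eps}\beta\,d\Pi$ and
\[
\Gamma_\eps(Z,N)(t)=\xi+\int_0^tA_\eps(Z(s))\,ds+\int_0^t\!\int_{|e|>\eps}J(Z(s^-),e)\,N(ds,de).
\]
During the $k$th return,~\eqref{eq:fs} is an Euler scheme for $\Phi(z_k,e_k)$ with local error $O(b_n^{-2}+n^{-1})$, apart from the first $j_0$ steps. The global error is $O((b_n^{-1}+b_nn^{-1})\exp(Cw_k))$. Since $\max_{k<2n}w_k$ is tight, and by the ergodic theorem,
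\begin{equation}\label{eq:Euler}
\max_{k<2n}\max_{j\le\varphi_k}|x_{S_k+j}-\Phi_{j/b_n}(z_k,e_k)|\to_p0,\qquad\max_{k\le2n}|S_k/n-t_k|\to_p0 .
\end{equation}

\begin{lemma}\label{lem:small}
Uniformly in $\eps$ and $\delta\in(0,1)$,
\[
\limsup_n\PP\big(|Z_n-\Gamma_\eps(Z_n,N_n)|_\infty>\delta\big)\ll\delta^{-2}\eps^{2-\alpha}.
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:dec} with $t=\eps b_n$. Then $\limsup_nb_n^{-2}\E Q_t\ll\eps^{2-\alpha}$. Since $M_0=-\chi_0$, Doob's inequality gives $\E\max_k|M_k+\chi_k|^2\ll\E Q_t$. So the terms $b_n^{-1}(M_k+\chi_k)$ and $\sum r_j$ obey the required bound.

The number of $j<2n$ with $\varphi_j>t$ is tight. By~\eqref{eq:Euler}, we may replace $z_{j+1}-z_j$ by $J(z_j,e_j)$ for these $j$.

It remains to treat the drift. By~\eqref{eq:mt}, the functions $A_{\eps,n}=n(\bar\varphi b_n)^{-1}m_t$ are bounded and Lipschitz uniformly in $n$, and
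\[
A_{\eps,n}=\bar A-\int_{|e|>\eps}\beta\,d\Pi_n+o(1).
\]
By~\eqref{eq:Kar}, $\limsup_n\int_{|e|>r}|e|\,d\Pi_n\ll r^{1-\alpha}$. Hence $A_{\eps,n}\to A_\eps$ pointwise, and so locally uniformly. All the terms in~\eqref{eq:dec} are now seen to be bounded in probability, so $|Z_n|_\infty$ is tight. Finally, $n^{-1}\sum_j|z_j-\hat z_j|\ll\delta_n\to_p0$. Therefore
\[
\max_{k:\,t_k\le2}\Big|b_n^{-1}\sum_{j<k}m_t(\hat z_j)-\int_0^{t_k}A_\eps(Z_n(s))\,ds\Big|\to_p0 .\qedhere
\]
\end{proof}

\subsection{Identification of the limit}

We now work under $\PP'$ and proceed in four steps.

\vspace{1ex}\noindent\textbf{Step 1: Tightness.}
The path $\Gamma_\eps(Z_n,N_n)$ is uniformly Lipschitz between the atoms of $N_n$ with $|e|>\eps$, and it jumps by $O(|e|)$ at these atoms. The atoms of $N$ occur at distinct times in $(0,2)$. So $\Gamma_\eps(Z_n,N_n)$ is tight in the $\mathcal J_1$ topology, and by Lemma~\ref{lem:small} so is $Z_n$.

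Choose $\eps_i\downarrow0$ with $\Pi(|e|=\eps_i)=0$ and $\sum4^i\eps_i^{2-\alpha}<\infty$. Put $\Delta_{n,i}=1\wedge|Z_n-\Gamma_{\eps_i}(Z_n,N_n)|_\infty$. Given any subsequence, pass to a further subsequence and use Skorokhod's representation. We may then assume that almost surely
\[
Z_n\to Z,\qquad N_n\to N,\qquad\Delta_{n,i}\to\Delta_i\ \text{ for all }i,
\]
and that the errors in~\eqref{eq:Euler} tend to $0$. The other variables of the $n$th system are carried along by extending the probability space. By Lemma~\ref{lem:small} and the Borel--Cantelli lemma, $\Delta_i\to0$ almost surely. Below, $i$ is large enough that $\Delta_i<1$.

\vspace{1ex}\noindent\textbf{Step 2: The filtration.}
Fix $s\in(0,2)$. Let $H(Z,N)$ be a bounded Lipschitz function of finitely many values $Z(s_j)$ and $N(G_j)$. Here the $s_j<s$ are almost sure continuity points of $Z$, and $G_j\in C_c([0,s)\times\cE)$. By Lemma~\ref{lem:adapt} and~\eqref{eq:local}, $H(Z_n,N_n)$ differs from an $\cF_{k_n}$-measurable variable by $o(1)$ in $L^1$. Lemma~\ref{lem:Poisson} shows that $N|_{(s,2]\times\cE}$ is independent of $H(Z,N)$. Since $s$ is arbitrary, $N$ is Poisson for the right-continuous filtration generated by $(Z,N)$.

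\vspace{1ex}\noindent\textbf{Step 3: The equation.}
Let $(s,e)$ be an atom of $N$, and let $s_n\to s$ be the times of the corresponding atoms of $N_n$. We claim that $Z_n(s_n^-)\to Z(s^-)$. Fix $i$ with $\eps_i<|e|$. Take $\delta>0$ such that $Z$ is continuous at $s-\delta$, and $N$ has no other atom of length above $\eps_i$ at times in $[s-\delta,s+\delta]$. Then
\[
\limsup_n|Z_n(s_n^-)-Z_n(s-\delta)|\le|A_{\eps_i}|_\infty\delta+2\Delta_i .
\]
The claim follows on letting $\delta\to0$ and then $i\to\infty$.

By Lemma~\ref{lem:flow}, each jump of $\Gamma_{\eps_i}(Z_n,N_n)$ converges to the corresponding jump of $\Gamma_{\eps_i}(Z,N)$. The drift converges uniformly. Hence
\begin{equation}\label{eq:Zclose}
|Z-\Gamma_{\eps_i}(Z,N)|\le\Delta_i\quad\text{on }[0,2).
\end{equation}
Now $\Gamma_\eps(Z,N)$ is the right-hand side of~\eqref{eq:SDE} with both Poisson integrals restricted to $|e|>\eps$. By Step~2 and Lemma~\ref{lem:flow}, it converges in probability to the full right-hand side as $\eps\to0$. So $Z$ is the solution of~\eqref{eq:SDE}.

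\vspace{1ex}\noindent\textbf{Step 4: The decorations.}
Almost surely $N$ has no atom at time $1$. Fix $i$ and consider the finitely many atoms $(s,e)$ with $s<1$ and $|e|>\eps_i$. Cut $X^\Pi$ at both ends of their decorations. Cut $X_n$ at both ends of the corresponding returns. Reparametrisations of the pieces can be concatenated, so it suffices to compare corresponding pieces.

For a piece coming from an atom $(s,e)$, the distance tends to $0$. Indeed, by~\eqref{eq:Euler}, Step~3 and Lemma~\ref{lem:flow}, the linearly rescaled piece of $X_n$ converges uniformly to $\Phi_\cdot(Z(s^-),e)$, and its clock converges to $s$.

Consider an intermediate piece $(g,\pi)$ of $X^\Pi$. On its time interval, $\Gamma_{\eps_i}(Z,N)$ agrees with a Lipschitz function $\Gamma$. By~\eqref{eq:Zclose}, and since the decorations in this piece have size $O(\eps_i)$,
\[
|g-\Gamma\circ\pi|_\infty\le\Delta_i+O(\eps_i).
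\]
On the corresponding piece of $X_n$, we have $|X_n(t)-\Gamma(t)|\le\Delta_{n,i}+O(\eps_i)+o(1)$ by~\eqref{eq:step},~\eqref{eq:Euler} and Step~3. Choose an increasing homeomorphism onto the time interval of this piece which is within $o(1)$ of $\pi$. We conclude that
\[
\limsup_n\alpha_\infty(X_n,X^\Pi)\le2\Delta_i+O(\eps_i).
\]
Letting $i\to\infty$ proves that $X_n\to X^\Pi$ weakly in $\alpha_\infty$.

\section{Tightness at the critical exponent}\label{sec:osc}

We now use Proposition~\ref{prop:dec} at all scales at once. A bound on the expected number of oscillations at each scale would lose a logarithm, so we also prove concentration.

\begin{proof}[Proof of Theorem~\ref{thm:osc}(i)]
Let $\cT$ be the set of powers of $2$ in $[1,b_n]$. Fix $t\in\cT$ and let $M$ be as in Proposition~\ref{prop:dec}. Define stopping times $\varsigma_0=0$ and $\varsigma_{i+1}=\min\{k>\varsigma_i:|M_k-M_{\varsigma_i}|>t\}$. Let $\varsigma(k)$ be the last of these times not exceeding $k$. If $k<k'$ and $|M_{k'}-M_k|>2t$, then $(k,k']$ contains some $\varsigma_i$. Hence
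\begin{equation}\label{eq:OM}
t^2O_{2t}(M)\le\sum_i|M_{\varsigma_{i+1}\wedge2n}-M_{\varsigma_i\wedge2n}|^2=\sum_{k<2n}|M_{k+1}-M_k|^2+2H_t\ll Q_t+|H_t|,
\end{equation}
where
\[
H_t=\sum_{k<2n}\langle M_k-M_{\varsigma(k)},\,M_{k+1}-M_k\rangle .
\]
This is a martingale transform with $|M_k-M_{\varsigma(k)}|\le t$, so $\E H_t^2\ll t^2\E Q_t\ll nt^4h(t)$. By~\eqref{eq:mix}, we also have $\operatorname{Var}Q_t\ll n\E(\varphi_0\wedge t)^4\ll nt^4h(t)$. For large $K$, Chebyshev's inequality and~\eqref{eq:Pot} give
\[
\PP\big(Q_t+|H_t|>Knt^2h(t)\big)\ll\frac1{K^2nh(t)}\ll\frac t{K^2b_n}.
\]
The sum over $t\in\cT$ is $O(K^{-2})$. Therefore
\begin{equation}\label{eq:conc}
\max_{t\in\cT}\frac{Q_t+|H_t|}{nt^2h(t)}\quad\text{is tight.}
\end{equation}

Next let $Q_t'=\sum_{k<2n}\varphi_k\bone_{\varphi_k>t}$. Grouping the $\varphi_k$ dyadically gives
\[
Q_t'\le Q'_{b_n}+2\sum_{s\in\cT,\ s\ge t}Q_s/s .
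\]
We have $\E Q'_{b_n}\ll b_n$ by~\eqref{eq:Kar}, and $b_n\ll nth(t)$ by~\eqref{eq:Pot}. Since $\alpha>1$, Potter's bounds give $\sum_{s\in\cT,\,s\ge t}sh(s)\ll th(t)$. By~\eqref{eq:conc},
\begin{equation}\label{eq:conc2}
\max_{t\in\cT}\frac{Q_t'}{nth(t)}\quad\text{is tight.}
\end{equation}

For $0\le j\le S_{2n}$, let $k(j)$ be the index with $S_{k(j)}\le j<S_{k(j)+1}$. By~\eqref{eq:step}, $x_j-z_{k(j)}$ is $O(t/b_n)$ on returns of length at most $t$. Its restriction to the other returns has total variation $O(Q_t'/b_n)$. So~\eqref{eq:dec} and~\eqref{eq:mt} give
\[
b_nx_j=M_{k(j)}+O(t)+a_j,
\]
where the sequence $a$ has total variation
\[
\ll b_n+nth(t)+b_n^{-1}Q_t+b_n\delta_n+Q_t' .
\]
If $C_0\ge1$ is a large constant, an increment of $b_nx$ larger than $C_0t$ forces an increment of $M$ larger than $2t$ or an increment of $a$ larger than $t$. Using~\eqref{eq:OM} and $b_n/t\ll nh(t)$, we obtain for $n\ge j_0$ that
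\[
O_{C_0t/b_n}(X_n)\ll t^{-2}(Q_t+|H_t|)+t^{-1}Q_t'+(1+\delta_n)\,nh(t).
\]
By~\eqref{eq:conc} and~\eqref{eq:conc2}, the right-hand side is at most $nh(t)$ times a tight variable that does not depend on $t$. Since $O_\lambda$ is monotone in $\lambda$, this deals with $C_0/b_n\le\lambda\le1$. For $\lambda<C_0/b_n$ we have $O_\lambda(X_n)\le n\ll nh(\lambda b_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Choose $p\in(\alpha,q)$. By Theorem~\ref{thm:osc}(i) and~\eqref{eq:Pot}, $\sup_{\lambda\le1}\lambda^pO_\lambda(X_n)$ is tight. Combine Section~\ref{sec:conv} with Lemma~\ref{lem:interp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}(ii)]
Since $\ell$ is non-decreasing, $nh(\lambda b_n)\ll\lambda^{-\alpha}$ for $\lambda\le1$. Under~\eqref{eq:test}, Lemma~\ref{lem:interp} applies with $p=\alpha$.

Suppose that~\eqref{eq:test} fails, and put $v=B(\xi,\cdot)$. This observable has regularly varying excursions and $\Pi^v\ne0$. By homogeneity, $\Pi(|\gamma_v(e)|_\infty>\lambda)=c\lambda^{-\alpha}$ with $c>0$. So for large $K$ there is $c'>0$ such that the sets
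\[
D_\lambda=\{e:\lambda<|\gamma_v(e)|_\infty\le2\lambda,\ |e|\le K\lambda\}
\]
satisfy $\Pi(D_\lambda)\ge c'\lambda^{-\alpha}$. They are disjoint for distinct dyadic $\lambda$. Since
\[
|\Phi_s(x,e)-x-\gamma_v(e)(s)|\ll|e|(|x-\xi|+|e|),
\]
there is $\delta>0$ such that $\sup_s|\Phi_s(x,e)-x|\ge\lambda/2$ whenever $e\in D_\lambda$, $\lambda\le\delta$ and $|x-\xi|\le\delta$.

Almost surely there is a rational $t>0$ with $|Z-\xi|\le\delta$ on $[0,t]$. By Chebyshev's inequality and the Borel--Cantelli lemma, $N([0,t]\times D_\lambda)\ge\frac12c't\lambda^{-\alpha}$ for all small dyadic $\lambda$. Each of these atoms gives an increment of $X^\Pi$ of size at least $\lambda/2$, and the increments lie in disjoint decorations. The dyadic sum $\sum_\lambda\psi(\lambda/(2r))\lambda^{-\alpha}$ diverges for every $r>0$. Hence $\|X^\Pi\|_\psi=\infty$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:one}}\label{sec:iff}

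\begin{proof}[Proof of Theorem~\ref{thm:one}]
If (a) holds, then $\Pi^v$ is the same for all limit points. By Lemma~\ref{lem:law}, so is the law of $X^\Pi$, and (c) follows from Theorem~\ref{thm:sub}. Taking $\xi=0$, $A=0$ and $B=v$ shows that (c) implies (b).

For this last system, the nonconstant decorations of $X^\Pi$, translated to start at $0$, form a Poisson process with intensity $dt\otimes\Pi^v$. So the law of $X^\Pi$ determines $\Pi^v$. By Theorem~\ref{thm:sub}, (b) implies (a).
\end{proof}

\subsection{The tail bound is necessary}

Under (U), fix a Lipschitz function $g\ge0$ which vanishes outside $U$ and has $\int g\,d\mu=1$. Put $g_n=\sum_{j<n}g\circ T^j$ and $g^Y=\sum_{j<\varphi}g\circ T^j$. Then $g^Y\ll\tau_U$ and $\int g^Y\,d\mu_Y=\bar\varphi$. In particular, for each $\delta>0$,
\begin{equation}\label{eq:gY}
n\mu_Y(g^Y>\delta b_n)\ll n(\delta b_n)^{-2}\to0 .
\end{equation}

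\begin{lemma}\label{lem:tail}
Under \textup{(U)}, each of the conditions \textup{(a)--(d)} in Theorem~\ref{thm:main} implies \textup{(T)}.
\end{lemma}

\begin{proof}
This is clear for (d). Also (c) implies (b), because the endpoint of a path is continuous on $\DD$. By regular variation of $h$, it suffices to show that $n\mu_Y(\varphi>Kb_n)$ is bounded for some $K$. Let $v=1-g$. Then $\varphi\le g^Y+|\gamma_v(\be)|_\infty$, so (a) and~\eqref{eq:gY} give this with $K=2$.

Assume (b). Taking $B=v$ gives $g_n=n+O_p(b_n)$ under $\mu$, and hence under $\mu_Y\le\bar\varphi\mu$. If $u,u'$ share the symbols with indices in $[-i,i]$, then by~\eqref{eq:near},
\[
|g^Y(u_0)-g^Y(u_0')|\ll\theta^i(\tau_U(u_0)+\tau_U(u_0')).
\]
So $g^Y(u_0)$ is within $O(\theta^i)$ in $L^2$ of a function of these symbols. By~\eqref{eq:mix}, its correlations decay exponentially. Hence $g_{S_k}(u_0)=\sum_{j<k}g^Y(u_j)=k\bar\varphi+O_p(\sqrt k)$.

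Let $n_\pm=[k\bar\varphi\pm Kb_k]$, so that $b_{n_\pm}\sim\bar\varphi^{1/\alpha}b_k$. Since $g_n$ is non-decreasing in $n$, on the event $S_k\ge n_+$ we have $g_{n_+}-n_+\le-Kb_k+O_p(\sqrt k)$. Similarly, on $S_k\le n_-$ we have $g_{n_-}-n_-\ge Kb_k+O_p(\sqrt k)$. Both events have small probability for large $K$ and $k$. Thus $\tilde S_k/b_k$ is tight, where $\tilde S_k=S_k-k\bar\varphi$.

We finish with Ottaviani's argument. Given $\delta\in(0,\frac12)$, choose $K$ such that $\PP(|\tilde S_j|>Kb_k)\le\delta$ for all $j\le k$ and all $k$. Decompose according to the first $j$ with $|\tilde S_j|>2Kb_k$, and use the lower bound in (Y1). This gives
\[
\delta\ge\PP(|\tilde S_k|>Kb_k)\ge(2C)^{-1}\,\PP\Big(\max_{j\le k}|\tilde S_j|>2Kb_k\Big).
\]
So $\PP(\max_{j<k}\varphi_j>5Kb_k)\le2C\delta$ for large $k$. Let $p=k\mu_Y(\varphi>5Kb_k)$. By (Y1) and the second moment inequality, the same probability is at least $p/(1+(1+C)p)$. For small $\delta$ this forces $p\le1$.
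\end{proof}

\subsection{Recovering the excursions}

Call an excursion $e$ \emph{simple} if $\gamma_\bv(e)(s)=\gamma_\bv(e)(t)$ implies that $\gamma_\bv(e)$ is constant on $[s,t]$.

\begin{lemma}\label{lem:simple}
Assume \textup{(T)}, let $\Pi$ be a limit point and let $e\in\supp\Pi$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $T$ is continuous at $\mu$-almost every point, then $e$ is simple.
\item If \textup{(U)} holds, then $\gamma_{1-g}(e)(s)=s$ for all $s\le|e|$, and $e$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $0\le s<t\le|e|$, let $\nu_{s,t}=(t-s)^{-1}e([s,t]\times\cdot\,)$. The excursion $e$ is a limit of excursions $b_n^{-1}\cdot\be(y^{(n)})$ with $n\to\infty$. So $\nu_{s,t}$ is a weak limit of empirical measures of orbit segments whose lengths tend to infinity.

Suppose that $\gamma_\bv(e)(s)=\gamma_\bv(e)(t)$. Then $\nu_{s,t}=\mu$ by~\eqref{eq:dense}. For $s<r<t$ we have $(r-s)\nu_{s,r}\le(t-s)\mu$, so $T$ is continuous $\nu_{s,r}$-almost everywhere. The Krylov--Bogolyubov argument now shows that $\nu_{s,r}$ is $T$-invariant. It is also absolutely continuous with respect to the ergodic measure $\mu$. Hence $\nu_{s,r}=\mu$, and $\gamma_\bv(e)(r)=\gamma_\bv(e)(s)$.

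(b) By~\eqref{eq:gY}, the open sets $\{e:\int g\,de>\delta\}$ are $\Pi$-null. So $\int g\,de=0$ on $\supp\Pi$, which is the first assertion. The second follows from~\eqref{eq:dense}.
\end{proof}

\begin{prop}\label{prop:unique}
Let $\Pi,\Pi'$ be excursion measures whose supports consist of simple excursions. Suppose that for every smooth product system and every $t\in(0,1]$, the corresponding solutions of~\eqref{eq:SDE} have the same law at time $t$. Then $\Pi^\bv=(\Pi')^\bv$.
\end{prop}

\begin{proof}
Write $\gamma=\gamma_\bv(e)=(\gamma^1,\gamma^2,\dots)$. Let $I_1(e),I_2(e),\dots$ enumerate the line integrals
\[
\int\chi(\gamma^1,\dots,\gamma^d)\,d\gamma^i,\qquad1\le i\le d<\infty,
\]
where $\chi$ ranges over a countable subset of $C_c^\infty(\R^d)$ that is dense in $C_0(\R^d)$. Put $I=(I_1,I_2,\dots)$.

We first show that the hypothesis determines the distribution of $I$. Given $p$, let $(\chi_1,i_1),\dots,(\chi_p,i_p)$ be the data defining $I_1,\dots,I_p$. For $d$ large, consider the smooth product system on $\R^d\times\R^p$ with
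\[
B\big((x',x''),y\big)=\big(\bv_d(y),\ \chi_1(x')v_{i_1}(y),\dots,\chi_p(x')v_{i_p}(y)\big).
\]
The last $p$ coordinates of $J(0,e)$ are $I_1(e),\dots,I_p(e)$. In particular, $I$ is continuous. Let $G\in C_c^\infty(\R^p\setminus\{0\})$, viewed as a function of $x''$. By Lemma~\ref{lem:flow}, the function
\[
\mathcal LG(x)=\int\big\{G(x+J(x,e))-G(x)-DG(x)\beta(x,e)\big\}\,d\Pi(e)
\]
is bounded and continuous. It\^o's formula gives
\[
\lim_{t\to0}t^{-1}\E G(Z(t))=\mathcal LG(0)=\int G(I_1,\dots,I_p)\,d\Pi .
\]
The same holds for $\Pi'$. Hence $I_*\Pi$ and $I_*\Pi'$ agree on cylinder subsets of each set $\{|I_j|>\delta\}$, where both are finite. So they agree away from $0$.

We next claim that for simple $e$, the sequence $I(e)$ determines $\gamma\in\cK$, and that $I(e)=0$ only if $\gamma=0$. Let $\nu_i$ be the image under $\gamma$ of the signed measure $d\gamma^i$. Then $I(e)$ determines the finite-dimensional marginals of each $\nu_i$, and hence $\nu_i$ itself. If $\gamma=0$, all the $\nu_i$ vanish. Otherwise, the arclength parametrisation of $\gamma$ is injective because $e$ is simple, so there is no cancellation in forming $\nu_i$. On every subarc some coordinate is nonconstant. Hence the closure of $\bigcup_i\supp\nu_i$ is the image of $\gamma$. A simple arc is determined, up to parametrisation, by its image and its initial point. This proves the claim.

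Finally, let $\cE_0=\supp\Pi\cup\supp\Pi'$, and let $D\subset\cK$ be closed with $0\notin D$. The set $D'=I(\cE_0\cap\gamma_\bv^{-1}D)$ is $\sigma$-compact, hence Borel. By the claim, $0\notin D'$ and $\cE_0\cap\gamma_\bv^{-1}D=\cE_0\cap I^{-1}D'$. Thus $\Pi^\bv(D)=(\Pi')^\bv(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:tail}, we may assume (T). Consider the statement
\begin{itemize}
\item[$(*)$] $\Pi^\bv$ is the same for all limit points $\Pi$.
\end{itemize}
Let $G$ be bounded and continuous on $\cK$ and vanish near $0$. By dominated convergence, $\int G\circ\gamma_{\bv_d}\,d\Pi\to\int G\circ\gamma_\bv\,d\Pi$. So (a) implies $(*)$. By Lemma~\ref{lem:law} and Theorem~\ref{thm:sub}, $(*)$ implies (c), with limit $X^\Pi$. By Theorem~\ref{thm:one}, (c) implies (a). So far only (T) has been used. We have also seen that (c) implies (b).

Assume (b). Fix a smooth product coefficient $B$, a time $t\in(0,1]$ and a limit point $\Pi$. Replacing $(B,e)$ by $(t^{1/\alpha}B,\,t^{-1/\alpha}\cdot e)$ leaves $J$ and $\beta$ unchanged. So the solution of~\eqref{eq:SDE} for $(B,\Pi)$ at time $t$ has the same law as the solution for $(t^{1/\alpha}B,\Pi_{(t)})$ at time $1$. By~\eqref{eq:scale}, $\Pi_{(t)}$ is a limit point. By Theorem~\ref{thm:sub} and (b), this law is the limit law of $X_n(1)$ for the coefficient $t^{1/\alpha}B$. In particular, it does not depend on $\Pi$. Now Lemma~\ref{lem:simple} and Proposition~\ref{prop:unique} give $(*)$.

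It remains to treat (d) under (U). For $r>0$,
\[
\Pi_n\big(|e|>r,\ |e|^{-1}\cdot e\in\,\cdot\,\big)=\bar\varphi^{-1}nh(rb_n)\,\Theta_{rb_n},\qquad nh(rb_n)\to r^{-\alpha}.
\]
If $\Theta_t\to\Theta$, it follows that $\Pi_n\to\bar\varphi^{-1}\alpha r^{-1-\alpha}\,dr\otimes\Theta$, and $(*)$ holds.

Conversely, assume $(*)$. Let $e,e'$ lie in the supports of limit points, with $\gamma_\bv(e)=\gamma_\bv(e')$ in $\cK$. Then $\gamma_\bv(e)\circ\rho=\gamma_\bv(e')\circ\rho'$ for continuous non-decreasing surjections $\rho,\rho'$. Applying~\eqref{eq:dense} to $1-g$ and using Lemma~\ref{lem:simple}(b), we get $\rho=\rho'$. Applying it to all observables then gives $e=e'$. So $\gamma_\bv$ is continuous, injective and nonzero on the union of any two supports, which is $\sigma$-compact. By $(*)$ there is only one limit point $\Pi$, and $\Pi_n\to\Pi$. Choose $r$ with $\Pi(|e|=r)=0$, and choose $n=n(t)$ with $t/b_n\to r$ as $t\to\infty$. The displayed identity, with $t/b_n$ in place of $r$, shows that $\Theta_t$ converges.
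\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Marcus}]
Let $e^\flat=\Leb|_{[0,|e|]}\otimes\nu$, where $\nu$ is the normalised second marginal of $e$. Let $\Pi^\flat$ be the image of $\Pi$ under $e\mapsto e^\flat$. The curve $\gamma_v(e^\flat)$ is the segment joining the endpoints of $\gamma_v(e)$. So for a smooth product system, equation~\eqref{eq:SDE} for $\Pi^\flat$ is the Marcus equation.

If (b) holds, then $\Pi^v=(\Pi^\flat)^v$, and (a) follows from Lemma~\ref{lem:law}. Conversely, assume (a). The support of $\Pi^\flat$ consists of product measures, which are simple. Proposition~\ref{prop:unique} gives $\Pi^\bv=(\Pi^\flat)^\bv$. Hence $\gamma_\bv(e)$ is a segment or a constant for $\Pi$-almost every $e$, and so it equals $\gamma_\bv(e^\flat)$. By~\eqref{eq:dense}, $\gamma_v(e)=\gamma_v(e^\flat)$ for every $v$, which gives (b).
\end{proof}

\section{First return dynamics and examples}\label{sec:ex}

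In the absence of clustering, our criterion can be checked on the first return dynamics. As in~\cite{CKM,MV}, let $f=T^R$ be the first return map to $\Sigma$, with invariant probability measure $\mu_\Sigma$. Suppose that $F=f^\tau$, where $\tau$ has exponential tails. Write $\bar R$ and $\bar\tau$ for the means of $R$ and $\tau$. Then $\varphi=\sum_{j<\tau}R\circ f^j$, $\bar\varphi=\bar\tau\bar R$, and
\begin{equation}\label{eq:Kac}
\int_Y\sum_{j<\tau}G\circ f^j\,d\mu_Y=\bar\tau\int_\Sigma G\,d\mu_\Sigma
\end{equation}
for integrable $G$. Define $\be^\Sigma$ and $\Pi_n^\Sigma$ in the same way as $\be$ and $\Pi_n$, with $(R,\mu_\Sigma)$ in place of $(\varphi,\mu_Y)$.

\begin{prop}\label{prop:first}
Suppose that $\mu_\Sigma(R>t)\ll h(t)$ and that~\eqref{eq:D} holds. Then \textup{(T)} holds, and $\Pi_n$ and $\Pi_n^\Sigma$ have the same limits along subsequences.
\end{prop}

\begin{proof}
Fix $c\in(1/\theta_1,1)$, and let $k=[n^c]$ and $L=[(\log n)^2]$. Let $D\subset Y$ be the set where $\tau>L$, or where $R\circ f^j>b_k$ for two indices $j<\tau$. By~\eqref{eq:D} and~\eqref{eq:Kac},
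\[
\int_D\tau\,d\mu_Y\ll\int_{\tau>L}\tau\,d\mu_Y+L^2k^{-\theta_1}=o(1/n).
\]
Let $R^*=\max_{j<\tau}R\circ f^j$. Then $\mu_Y(R^*>t)\ll h(t)$ by~\eqref{eq:Kac}. Outside $D$ we have $\varphi\le R^*+Lb_k=R^*+o(b_n)$. So $\mu_Y(\varphi>2b_n)\ll1/n$, which gives (T).

Let $G\in C_c(\cE)$ vanish for $|e|\le2\eps$. Outside $D$, the excursion $\be$ consists of one excursion from $\Sigma$ together with $o(b_n)$ further iterates. By uniform continuity,
\[
\Big|G(b_n^{-1}\cdot\be)-\sum_{j<\tau}G(b_n^{-1}\cdot\be^\Sigma\circ f^j)\Big|\le o(1)\bone_{R^*>\eps b_n}+2|G|_\infty\tau\bone_D .
\]
Integrating and using~\eqref{eq:Kac}, we get $\int G\,d\Pi_n-\int G\,d\Pi_n^\Sigma\to0$. Both sequences are relatively compact, so the result follows.
\end{proof}

To recover~\cite[Theorem~3.6]{CKM}, suppose in addition that $\Sigma$ has a finite partition into sets $\Sigma_0,\Sigma_1,\dots$ with
\[
\mu_\Sigma(R\bone_{\Sigma_0}>t)=o(h(t)),\qquad\mu_\Sigma(R\bone_{\Sigma_i}>t)\sim c_ih(t)\quad(i\ge1).
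\]
Suppose also that $R^{-1}\gamma_v(\be^\Sigma)\to P_i$ in $\cK$ as $R\to\infty$, uniformly on $\Sigma_i$, for each $i\ge1$. These are weaker forms of the remaining hypotheses of~\cite{CKM}, with no rates. By Proposition~\ref{prop:first}, every limit point satisfies
\[
\Pi^v=\bar R^{-1}\sum_{i:\,P_i\ne0}c_i\int_0^\infty\delta_{rP_i}\,\alpha r^{-1-\alpha}\,dr .
\]
So $v$ has regularly varying excursions, and Theorems~\ref{thm:one} and~\ref{thm:osc} apply.

\begin{rmk}
In~\cite[Theorem~3.6]{CKM} the drift $A(x)$ acts in continuous time. This changes each step of~\eqref{eq:fs} by $O(n^{-1}b_n^{-1})$, and it preserves the one-step bounds used in Lemma~\ref{lem:adapt}. The errors are absorbed into $\delta_n$ and~\eqref{eq:Euler}. The motion between steps is uniformly $O(n^{-1})$ and has total variation $O(1)$. Our proofs therefore apply to that version too, with the same limit. In particular, $X^\Pi$ has the law of the decorated solution in~\cite{CKM}.
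\end{rmk}

\paragraph{Example~\ref{ex:cusp}.}
Billiards with flat cusps satisfy the hypotheses of~\cite{CKM} for every H\"older observable, with $\ell$ constant; see~\cite{CKM,JZ,MV}. Contraction at return times extends to all levels of the tower, as (Y2) requires. Indeed, the variation of the direction of the velocity along an unstable curve does not decrease in time. It also controls a power of the diameter of the curve, because the curvature of the boundary vanishes only to finite order. Stable curves are treated by time reversal. Thus (T) and condition (a) of Theorem~\ref{thm:main} hold, and so do condition (c) and Theorem~\ref{thm:osc}(ii).

\paragraph{Example~\ref{ex:cluster}.}
Use the metric $2^{-\min\{j:\,y_j\ne y'_j\}}$. Let $Y$ be the set of concatenations of words, partitioned by the first word, and let $\varphi$ be the length of that word. Conditions (Y1), (Y2) and (T) are immediate, with $h(t)=t^{-\alpha}$, and (U) holds for the set of sequences starting with $*$. Let $\Sigma$ be the set of sequences starting with $*$ or $0$. Then $\tau\le2$, and the profiles in the sense of~\cite{CKM} are $P_i(s)=sv(i^\infty)$ for $i=1,2$, with error $O(1)$.

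As $k\to\infty$, the shape of the word $*1^k02^k$ converges to the excursion $e_{12}$ that sits at $1^\infty$ for half of its length and then at $2^\infty$. The other long word gives the reversed excursion $e_{21}$. So condition (d) of Theorem~\ref{thm:main} is equivalent to~\eqref{eq:pk}. For $p_k=\frac12(1+\sin\log\log(k+2))$, the expression in~\eqref{eq:pk} equals $\alpha^{-1}p_{[t]}+o(1)$, so condition (b) fails. For $p_k\equiv1$, the curve $\gamma_v(e_{12})$ has a corner whenever $v(1^\infty)$ and $v(2^\infty)$ are linearly independent. By Corollary~\ref{cor:Marcus}, some limits are not Marcus.

Finally, let $(p_k)$ be arbitrary. All limit points give the same distribution to $|e|$, and $\int v\,de=\frac12|e|(v(1^\infty)+v(2^\infty))$ for both shapes. By Theorem~\ref{thm:sub}, $W_n(1)$ converges to a stable law for every H\"older observable $v$.

\end{document}
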